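\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathrm{free}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Massive MKG via local mass estimates]{Small critical data for the massive
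Maxwell-Klein-Gordon equation: a proof by local mass estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gavrus's theorem that the massive Maxwell-Klein-Gordon
equation on $\R^{1+d}$, $d\ge4$, in the Coulomb gauge is globally well-posed, with
modified scattering, for data that are small in the critical Sobolev space.

Two observations shorten the argument. First, the mass of a wave in balls obeys a
Strichartz-type estimate that can be square summed over all radii. This removes the
logarithmic divergence previously handled by the Machedon-Sterbenz cancellation,
null frame spaces and Lorentz spaces. Second, when the angular cutoff is dropped from
the Rodnianski-Tao phase, the parametrix solves the equation up to an explicit
quadratic error in $L^1L^2$. All dimensions $d\geq 4$ are treated at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
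\tableofcontents

\section{Introduction}

Let $d\ge4$, $m>0$ and $\Box=\partial_t^2-\Delta$. The massive Maxwell-Klein-Gordon
(MKG) system couples a complex field $\phi$ on $\R^{1+d}$ to a real potential
$(A_0,A)$, where $A=(A_1,\dots,A_d)$. In the Coulomb gauge $\operatorname{div}A=0$
it reads
\begin{equation}\label{MKG}
\left\{\begin{aligned}
&(\partial_t+iA_0)^2\phi-(\nabla+iA)^2\phi+m^2\phi=0,\\
&\Box A=-\cP J,\qquad \Delta A_0=J_0,\qquad
J_\alpha=\im\big(\bar\phi(\partial_\alpha+iA_\alpha)\phi\big),
\end{aligned}\right.
\end{equation}
with $\cP$ the Leray projection. The further equation
$\Delta\partial_tA_0=\operatorname{div}J$ follows from conservation of charge. The
signs of the sources depend on conventions and play no role below.

Put $\sigma=\frac d2-1$ and $u[t]=(u,\partial_tu)(t)$. The critical space for
$(\phi[t],A[t])$ is
\[
\cE=H^\sigma\times H^{\sigma-1}\times\dot H^\sigma\times\dot H^{\sigma-1},
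\]
with the last two components real and divergence free. As in \cite{G}, smoothness is
meant in the Sobolev sense. Data are \emph{smooth} if all their spatial derivatives
lie in $\cE$. A solution is smooth if these derivatives are continuous in $t$ with
values in $\cE$, and those of $A_0$ with values in $\dot H^\sigma$. By the equations
it is then $C^\infty$ in $(t,x)$.

\begin{theorem}[Gavrus \cite{G}]\label{main}
There is $\ep>0$ such that the following hold for data with
$\|(\phi[0],A[0])\|_{\cE}<\ep$.
\begin{enumerate}
\item Smooth data give rise to a unique global smooth solution of \eqref{MKG}.
\item For every $T>0$, the solution map extends to a continuous map from this ball
of $\cE$ to $C([-T,T];\cE)$.
\item Let $A^\fr$ be the free wave with data $A[0]$. For each of these solutions,
smooth or not, there are solutions of
\[
\Box A^{\pm\infty}=0,\qquad
\big(\partial_t^2-(\nabla+iA^\fr)^2+m^2\big)\phi^{\pm\infty}=0
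\]
such that $\|((\phi-\phi^{\pm\infty})[t],(A-A^{\pm\infty})[t])\|_\cE\to0$ as
$t\to\pm\infty$.
\end{enumerate}
\end{theorem}

We rescale so that $m=1$. Beyond elementary Fourier analysis, the proof uses only
stationary phase and the duality between the spaces $U^2$ and $V^2$.

\subsection{Previous work}
Klainerman and Machedon \cite{KM} found the null structure of MKG in the Coulomb
gauge. Almost optimal local results are due to Selberg \cite{Se} for $d=4$, following
Klainerman and Tataru \cite{KlT}, and to Machedon and Sterbenz \cite{MS} for $d=3$.
The last paper uncovered a second, trilinear cancellation between $A_0$ and $A$.

At critical regularity and with $m=0$, Rodnianski and Tao \cite{RT} treated $d\ge6$
by a microlocal gauge transformation. Krieger, Sterbenz and Tataru \cite{KST} reached
$d=4$ by combining it with the trilinear cancellation and null frame spaces. Their
work underlies the large data theorems \cite{KL,OT}. Gavrus \cite{G} proved Theorem
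\ref{main} by adapting this scheme to $m>0$, which also required frames fitted to the
hyperboloid and Strichartz estimates in Lorentz spaces. We know of no other proof of
Theorem \ref{main}.

\subsection{Main ideas}

\subsubsection*{Local mass}
Let $M_Rf=\sup_y\|f\|_{L^2(B(y,R))}$. Our only dispersive bound, for a wave $u$ of
frequency $\lambda$, is
\begin{equation}\label{key}
\sum_{R\ge1/\lambda,\ R\text{ dyadic}}R^{-2}\int(M_Ru(t))^2\,dt\ls\lambda\|u(0)\|_{L^2}^2 .
\end{equation}
For a single $R$ and free waves, this is a known two-scale Strichartz estimate
\cite{T,KRT,St}, the physical space form of the improved estimates of \cite{KlT}.
The point is the sum over $R$, which we have not found in the literature. We obtain
it by a variant of the endpoint argument of Keel and Tao \cite{KeT}.

For $d=4$, \eqref{key} puts $\Delta^{-1}|u|^2$ in $L^1L^\infty$, an endpoint left out
of the bilinear estimates of \cite{KlT,KRT}. It gives a similar bound for the magnetic
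potential generated by $u$. So the two potentials can be estimated separately, and no
cancellation between them is needed. Since $M_R$ is taken at fixed time, we also need
no square sums of Strichartz norms over sectors or boxes.

\subsubsection*{The parametrix}
The phases in \cite{RT,KST,G} omit small angles to remain smooth in $\xi$, which
leaves an error linear in $A$. We solve the transport equation exactly. The error is
then a quadratic expression, \eqref{exact} below, in which the singular derivative of
the phase cancels. The phase is rough, but it lies in a Hilbert algebra of functions
of $\xi$, and a Fourier expansion in this algebra replaces the decomposable calculus.

\subsubsection*{What is borrowed}
From \cite{RT,KST,G} we keep the splitting of $A$ into a free wave and an
$\ell^1$-summable remainder, the paradifferential operator, and the form of the phase.
Our $Z$ norm is a variant of the one in \cite{KST}. The analysis of null forms by
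angles and modulations is standard. The $U^2$--$V^2$ theory is taken from \cite{HHK};
for its use in place of null frames for wave maps see \cite{CH}. Continuity is proved
by the method of Bona and Smith \cite{BS}. No estimate from \cite{RT,KST,G} is
assumed.

\section{Preliminaries}

\subsection{Notation}
The numbers $\lambda\ge1$, $\mu>0$, $R>0$ and $\theta\le1$ are dyadic. We write
$v=v(\xi)=\xi/\jb\xi$ and $\hat\eta=\eta/|\eta|$. We fix a smooth cutoff $\beta$,
equal to $1$ on $[0,8]$ and to $0$ on $[16,\infty)$.

For the scalar field we use Littlewood-Paley pieces $\phi_\lambda=\bar P_\lambda\phi$
supported in $\lambda/2\le\jb\xi\le2\lambda$. For potentials we use $A_\mu=P_\mu A$,
supported in $\mu/2\le|\eta|\le2\mu$, and we put
$A_{\ll\lambda}=\sum_{\mu\le2^{-10}\lambda}A_\mu$. A function \emph{has frequency}
$\lambda$ (or $\mu$) if its Fourier support lies in a fixed enlargement of the
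corresponding set. A \emph{bump at frequency $\lambda$} is a real symbol $q$ so
supported, with $|\partial^\alpha q|\ls\lambda^{-|\alpha|}$. Operator norms are on
$L^2$.

\subsection{Half waves}
Let $\pi=\partial_t\phi+iA_0\phi$ and
\[
\iota(f,g)=\tfrac12\big(f-i\jb D^{-1}g,\ f+i\jb D^{-1}g\big).
\]
Our unknowns are $\Phi=(\phi^+,\phi^-)=\iota(\phi,\pi)$ and
$a=\frac12(A-i|D|^{-1}\partial_tA)$. Thus $\phi=\phi^++\phi^-$,
$\pi=i\jb D(\phi^+-\phi^-)$ and $A=2\re a$. The operator
$\cL_0=\partial_t-i\operatorname{diag}(\jb D,-\jb D)$ satisfies
$\cL_0\iota(f,g)=\iota(\partial_tf-g,\partial_tg+\jb D^2f)$. So \eqref{MKG} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\cL_0\Phi=\iota\big(-iA_0\phi,\ 2iA\cdot\nabla\phi-|A|^2\phi-iA_0\pi\big),
\qquad A_0=\Delta^{-1}\im(\bar\phi\pi),\\
&(\partial_t-i|D|)a=G:=\tfrac i2|D|^{-1}\cP\big(\im(\bar\phi\nabla\phi)+|\phi|^2A\big).
\end{aligned}\right.
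\end{equation}

We recall the product rule
$\dot H^{s_1}\cdot\dot H^{s_2}\subset\dot H^{s_1+s_2-d/2}$, valid for $s_i<d/2$ and
$s_1+s_2>0$. It shows that $\Phi\mapsto A_0\in\dot H^\sigma$ and
$\Phi\mapsto A_0\phi\in H^{\sigma-1}$ are Lipschitz on bounded subsets of $H^\sigma$.
Conversely, given small $\phi[0]$, the equation
$A_0=\Delta^{-1}(\im(\bar\phi\partial_t\phi)+|\phi|^2A_0)$ is solved by contraction
in $\dot H^\sigma$. Hence $(\phi[0],A[0])\mapsto(\Phi(0),a(0))$ is bi-Lipschitz near
$0$, from $\cE$ to $H^\sigma\times\dot H^\sigma$. It preserves smoothness by elliptic
regularity. From now on we work with \eqref{sys}.

\subsection{Local mass}
Call a symbol $q$ \emph{$R$-regular} if $|\partial^\alpha q|\ls R^{|\alpha|}$ for
$|\alpha|\le10d$.

\begin{lemma}\label{local}
Let $q$ be $R$-regular. Then $M_R(q(D)f)\ls M_Rf$. If the support of $q$ has measure
at most $V$, then
\begin{equation}\label{loc1}
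\|q(D)(fg)\|_{L^\infty}\ls V\,M_Rf\,M_Rg .
\end{equation}
If in addition $f_1=q(D)f_1$, then for every ordering $(i,j,k)$ of $(1,2,3)$,
\begin{equation}\label{loc2}
\|f_1f_2f_3\|_{L^1}\ls V^{1/2}M_R(f_i)\|f_j\|_{L^2}\|f_k\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $q(D)$, and let $Q_n$ be the cube of side $R$ centered at
$Rn$, $n\in\mathbb Z^d$. Cut $K$ smoothly into pieces supported near the $Q_n$. Since
$x^\alpha K$ has Fourier transform $O(R^{|\alpha|})$, the $n$-th piece has Fourier
transform $O(\jb n^{-d-1})$. This proves the first claim. Next,
$|K|\ls V\jb{x/R}^{-d-1}$ gives \eqref{loc1}. Finally
$\|\jb{x/R}^{2d}K\|_{L^2}\ls V^{1/2}$, so
\[
\|f_1\|_{L^\infty(Q_n)}\ls V^{1/2}\sum_{n'}\jb{n-n'}^{-2d}\|f_1\|_{L^2(Q_{n'})}.
\]
H\"older's inequality $\ell^\infty\times\ell^2\times\ell^2\to\ell^1$ gives
\eqref{loc2}.
\end{proof}

The last display also shows that, for $f$ of frequency $\lambda$,
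\begin{equation}\label{bern}
\|f\|_{L^\infty}\ls\lambda^{d/2}M_{1/\lambda}f,\qquad
M_Rf\ls(\lambda R)^{d/2}M_{1/\lambda}f .
\end{equation}

\section{Function spaces}

\subsection{The dyadic spaces}
Each half wave comes with its dispersion $\Lambda\in\{\pm\jb D,\pm|D|\}$. For $\Phi$
we take $\Lambda=\operatorname{diag}(\jb D,-\jb D)$. Define
\begin{align*}
\|u\|_X&=\|u\|_{L^\infty L^2}+\sup_{h>0}h^{-1/2}\|u(t+h)-e^{ih\Lambda}u(t)\|_{L^2L^2},\\
\|u\|_{S_\lambda}&=\|u\|_X+\lambda^{-1/2}
\Big(\sum_{R\ge1/\lambda}R^{-2}\|M_Ru\|_{L^2_t}^2\Big)^{1/2},
\end{align*}
and $S_\mu$ in the same way. For $F\in L^1_{\mathrm{loc}}L^2$, let $\|F\|_N$ be the
supremum of $|\int\jb{F,W}\,dt|$ over all $W$ with $\|W\|_X\le1$ and compact support
in time. Thus $\|F\|_N\le\|F\|_{L^1L^2}$. These norms are translation invariant.
Complex conjugation preserves them and reverses the sign of $\Lambda$.

Put $\gamma_R(u)=R^{-\sigma}\|M_Ru\|_{L^2_t}$. If $u$ has frequency $\lambda$, then
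\eqref{bern} gives $\gamma_R(u)\ls\lambda R\,\gamma_{1/\lambda}(u)$ for
$R\le1/\lambda$. Using this and $\sigma\ge1$, we have, with $R$ now ranging over all
dyadic numbers,
\begin{equation}\label{gamma}
\|M_Ru\|_{L^2_t}\ls R\lambda^{1/2}\|u\|_{S_\lambda},\qquad
\|\gamma_R(u)\|_{\ell^2_R}\ls\lambda^{\sigma-1/2}\|u\|_{S_\lambda}.
\end{equation}

A given point lies between $t$ and $t+h$ only for $t$ in a set of measure $h$. Hence
$\|\sum1_{I_k}u_k\|_X^2\ls\sum\|u_k\|_X^2$ for disjoint intervals $I_k$. So cutoffs
to time intervals are bounded on $X$, $S_\lambda$ and $N$, and by duality
$\sum\|1_{I_k}F\|_N^2\ls\|F\|_N^2$. It follows that
\begin{equation}\label{tail}
\|F\|_N<\infty\quad\Longrightarrow\quad\|1_{[T,\infty)}F\|_N\to0\quad(T\to\infty),
\end{equation}
since otherwise infinitely many disjoint intervals would each carry a fixed amount of
the norm.

\subsection{Modulations and the $Z$ norm}
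Fix an even Schwartz function $\rho$ whose Fourier transform is supported in $(-1,1)$
and equals $1$ near $0$. Put
\[
Q_{<\kappa}u(t)=\int\kappa\rho(\kappa h)e^{ih\Lambda}u(t-h)\,dh,\qquad
Q_{\ge\kappa}=1-Q_{<\kappa}.
\]
Both operators are bounded on $L^\infty L^2$, and
\begin{equation}\label{mod}
\|M_RQ_{\ge\kappa}u\|_{L^2_t}\le\|Q_{\ge\kappa}u\|_{L^2L^2}\ls\kappa^{-1/2}\|u\|_X .
\end{equation}

A \emph{$(\mu,\theta)$-symbol} is a symbol $p$ supported in
$\{\mu/4\le|\eta|\le4\mu,\ |\hat\eta-\omega|\le\theta\}$ for some unit vector
$\omega$, with $|\partial^\alpha p|\le(\mu\theta)^{-|\alpha|}$ for $|\alpha|\le10d$.
For $\Lambda=|D|$, and with a small constant $c$ fixed in \eqref{res}, put
\[
\|b\|_{Z_\mu}=\sum_\theta\theta\,\Big\|\sup_p\|p(D)Q_{\ge c\mu\theta^2}b\|_{L^\infty_x}\Big\|_{L^1_t},
\]
where $p$ ranges over $(\mu,\theta)$-symbols. This seminorm vanishes on free waves.

\subsection{The iteration spaces}
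A \emph{weight} is a nondecreasing function $w\ge1$ with $w(2\mu)\le8w(\mu)$. Let
\[
\|\Phi\|_{S^\sigma_w}^2=\sum_\lambda w(\lambda)^2\lambda^{2\sigma}\|\Phi_\lambda\|_{S_\lambda}^2 .
\]
Define $N^\sigma_w$ and $H^\sigma_w$ likewise from $N$ and $L^2$. For $a$, use the
same definitions with the sum over $\mu$. We omit $w$ when $w=1$. The nonlinear part
of $a$ will lie in the space $Y\subset S^\sigma$ of divergence free fields with
\[
\|b\|_Y=\sum_\mu\big(\mu^\sigma\|b_\mu\|_{S_\mu}+\|b_\mu\|_{Z_\mu}\big)<\infty .
\]

\subsection{Transference}
For functions with values in a Hilbert space, $\|g\|_{V^2}$ is $\sup\|g(t)\|$ plus
the supremum of $(\sum\|g(t_{k+1})-g(t_k)\|^2)^{1/2}$ over finite increasing
sequences. The space $U^2\subset V^2$ is the atomic space whose atoms are step
functions $\sum1_{I_k}f_k$ with $\sum\|f_k\|^2=1$. We use the following duality
\cite[Theorem 2.8 and Proposition 2.10]{HHK}: if $F\in L^1$, then
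$g(t)=\int_{-\infty}^tF$ lies in $U^2$, and
\begin{equation}\label{dual}
\|g\|_{U^2}\ls\sup_{\|\tilde g\|_{V^2}\le1}\Big|\int\jb{F,\tilde g}\,dt\Big|.
\end{equation}

\begin{lemma}\label{transfer}
Let $E(t)$ be a continuous family of operators from a Hilbert space to $L^2$, with
\begin{equation}\label{Ehyp}
\|E(t)\|\ls1,\quad
\big\|\,\|E(t+h)-e^{ih\Lambda}E(t)\|\,\big\|_{L^2_t}\ls h^{1/2},\quad
\|E(t)f\|_{S_\lambda}\ls\|f\| .
\end{equation}
Then $\|Eg\|_X\ls\|g\|_{V^2}$ for all $g$. For $g(t)=f+\int_0^tE(s)^*F(s)\,ds$ we have
\[
\|g\|_{V^2}+\|Eg\|_{S_\lambda}\ls\|f\|+\|F\|_N .
\]
\end{lemma}

\begin{proof}
Splitting $\R$ into intervals of length $h$ gives
$\int\|g(t+h)-g(t)\|^2dt\le h\|g\|_{V^2}^2$. With \eqref{Ehyp}, this proves the first
claim. The squares of the local mass norms add over the steps of an atom, so
$\|Eg\|_{S_\lambda}\ls\|g\|_{U^2}$. By \eqref{dual} and the first claim, the primitive
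of $1_{[0,T]}E^*F$ has $U^2$ norm $O(\|F\|_N)$. Let $T\to\infty$, and treat negative
times by reflection.
\end{proof}

Proposition \ref{osc}, whose proof is independent of the present section, contains
\eqref{key} for free waves. So Lemma \ref{transfer} applies to $e^{it|D|}$ times a
bump, and for $a$ of frequency $\mu$ we get
\begin{equation}\label{wave}
\|a\|_{S_\mu}\ls\|a(0)\|_{L^2}+\|(\partial_t-i|D|)a\|_N .
\end{equation}

\section{The parametrix theorem}

In this section $A$ is a real, divergence free solution of $\Box A=0$ with
$\|A[0]\|_{\dot H^\sigma\times\dot H^{\sigma-1}}\ls\ep$. Put
\[
\cB_\lambda\Phi=\iota(0,2iA_{\ll\lambda}\cdot\nabla\phi),\qquad
\cL\Phi=\cL_0\Phi-\sum_\lambda\cB_\lambda\Phi_\lambda .
\]

\begin{theorem}\label{linear}
Let $\ep$ be small. For $f\in H^\sigma$ and $F\in N^\sigma$, the problem $\cL\Phi=F$,
$\Phi(t_0)=f$ has a solution in $C_tH^\sigma$ such that, uniformly in the weight $w$,
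\[
\|\Phi\|_{S^\sigma_w}\ls\|f\|_{H^\sigma_w}+\|F\|_{N^\sigma_w}.
\]
On any interval $I\ni t_0$, it is the only solution with $1_I\Phi\in S^\sigma$. In
particular $\|1_I\Phi\|_{S^\sigma}\ls\|f\|_{H^\sigma}+\|1_IF\|_{N^\sigma}$.
\end{theorem}

We deduce this from two results, proved in Sections \ref{s:par} and \ref{s:bil}
respectively.

\begin{proposition}\label{par}
Let $p$ be a bump at frequency $\lambda$. There is a family $E(t)$, with range of
frequency $\lambda$, which satisfies \eqref{Ehyp} and
\begin{gather}
\|E(t)E(t)^*-p(D)^2\|\ls\ep,\label{E1}\\
\big\|\,\|E(t+h)-e^{ih\Lambda}E(t)\|\,\big\|_{L^2_t}\ls\ep h^{1/2},\label{E2}\\
\|(\cL_0-\cB_\lambda)(Eg)-E\partial_tg\|_N\ls\ep\|g\|_{V^2}\label{E3}
\end{gather}
for all locally absolutely continuous $g$.
\end{proposition}

\begin{lemma}\label{comm}
Let $\Phi$ have frequency $\lambda$, let $\lambda'\simeq\lambda$, and let the kernel
$K$ of $q(D)$ satisfy $\int\jb{\lambda x}|K|\,dx\ls1$. Then
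\[
\|(\cB_\lambda-\cB_{\lambda'})\Phi\|_N+\|[\cB_\lambda,q(D)]\Phi\|_N\ls\ep\|\Phi\|_X .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{linear}]
\step1 Take $t_0=0$. Suppose first that $f$ and $F$ have Fourier support in that of
$\bar P_\lambda$, and choose $p=1$ there. Put
\[
g=E(0)^*f+\int_0^tE^*F\,ds,\qquad\Phi=Eg,\qquad\Theta=EE^*-p(D)^2 .
\]
Lemma \ref{transfer} bounds $\|\Phi\|_{S_\lambda}$ and $\|g\|_{V^2}$ by
$\|f\|_{L^2}+\|F\|_N$. We have $\Phi(0)-f=\Theta(0)f$ and
\[
\cL\Phi-F=\Theta F+\big[(\cL_0-\cB_\lambda)(Eg)-E\partial_tg\big]
+\sum_{\lambda'\simeq\lambda}(\cB_\lambda-\cB_{\lambda'})\Phi_{\lambda'} .
\]
By \eqref{E2}, the norm of $\Theta(t+h)e^{ih\Lambda}-e^{ih\Lambda}\Theta(t)$ is
$O(\ep h^{1/2})$ in $L^2_t$. With \eqref{E1}, this shows that $\Theta$ has norm
$O(\ep)$ on $X$. Being self-adjoint, it has norm $O(\ep)$ on $N$ as well. So by
\eqref{E3} and Lemma \ref{comm}, both errors are $O(\ep)(\|f\|_{L^2}+\|F\|_N)$. They
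have frequency $\lambda$.

\step2 Summing over $\lambda$ gives an approximate solution operator whose error has
norm $O(\ep)$ on $H^\sigma_w\times N^\sigma_w$, for every $w$. Apply it repeatedly to
its own errors. The resulting series converges in $S^\sigma_w$ and the errors tend to
zero as distributions, so the sum is the required solution.

\step3 Suppose that $\cL\Phi=0$ on $I$, $\Phi(t_0)=0$ and $1_I\Phi\in S^\sigma$. Let
$q(D)=\sum_{\lambda\le n}\bar P_\lambda$. On $I$,
\[
\cL q(D)\Phi=-\sum_{\lambda\simeq n}[\cB_\lambda,q(D)]\Phi_\lambda .
\]
The left side does not change if $A$ is truncated to frequencies $\mu\le n$. After
this truncation $\cL-\cL_0$ is bounded on $H^\sigma$, so solutions are unique by
Gronwall's inequality. Hence $q(D)\Phi$ agrees on $I$ with the solution from Step 2,
and Lemma \ref{comm} gives
\[
\|1_Iq(D)\Phi\|_{S^\sigma}\ls\sum_{\lambda\simeq n}\lambda^\sigma\|1_I\Phi_\lambda\|_X .
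\]
The right side tends to $0$ as $n\to\infty$.
\end{proof}

\section{Statements of the main estimates}

\begin{proposition}\label{nonlin}
Let $a,b$ be divergence free, $A=2\re a$ and $B=2\re b$. Let $A_0$ and $G$ be as in
\eqref{sys}. Then
\begin{gather}
\Big\|\iota\Big(0,A\cdot\nabla\phi-\sum_\lambda A_{\ll\lambda}\cdot\nabla\phi_\lambda\Big)\Big\|_{N^\sigma}
\ls\|a\|_{S^\sigma}\|\Phi\|_{S^\sigma},\label{n1}\\
\|\iota(0,B_\mu\cdot\nabla\phi)\|_N\ls
\big(\mu^\sigma\|b_\mu\|_{S_\mu}+\|b_\mu\|_{Z_\mu}\big)\|\Phi\|_X,\label{n2}\\
\|\iota(0,|A|^2\phi)\|_{L^1H^\sigma}+\|\iota(A_0\phi,A_0\pi)\|_{L^1H^\sigma}
\ls\big(\|a\|_{S^\sigma}^2+\|\Phi\|_{S^\sigma}^2\big)\|\Phi\|_{S^\sigma},\label{n3}\\
\sum_\mu\mu^\sigma\|G_\mu\|_N+\Big\|\int_0^te^{i(t-s)|D|}G(s)\,ds\Big\|_Y
\ls\big(1+\|a\|_{S^\sigma}\big)\|\Phi\|_{S^\sigma}^2,\label{n4}
\end{gather}
where in \eqref{n2} $\Phi$ has frequency $\lambda\gg\mu$.
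\end{proposition}

We prove these as multilinear estimates, so they also apply to differences. Each is
obtained by summing nonnegative dyadic bounds in which the output frequency is at
most a constant times the largest input frequency. Hence the $N^\sigma$ bounds remain
true with a weight on the output and on one input, summed over the choice of that
input. All dyadic pieces above lie in $L^\infty L^2$, by the inequalities of
H\"older and Bernstein and the embedding $\dot H^\sigma\subset L^d$.

\section{Proof of the main theorem}

Write $f=(\Phi(0),a(0))$ for the data, and $\|f\|\ls\ep$ for its norm in
$H^\sigma\times\dot H^\sigma$.

\subsection{Existence}
Let $a=a^\fr+b$ with $a^\fr=e^{it|D|}a(0)$, and let $\cL$ be defined with $A^\fr$.
Then \eqref{sys} takes the form
\begin{equation}\label{fix}
\cL\Phi=F(\Phi,a,b),\qquad b=\int_0^te^{i(t-s)|D|}G(s)\,ds .
\end{equation}
Here $F$ is a linear combination of the expressions in \eqref{n1} and \eqref{n3} and
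of $\sum_\lambda\iota(0,B_{\ll\lambda}\cdot\nabla\phi_\lambda)$. By \eqref{n2}, the
last term is $O(\|b\|_Y\|\Phi\|_{S^\sigma})$ in $N^\sigma$.

By Theorem \ref{linear}, \eqref{wave} and Proposition \ref{nonlin}, \eqref{fix} is a
contraction on a ball of radius $C\ep$ in $S^\sigma\times Y$. Its fixed point is a
global solution in $C_t(H^\sigma\times\dot H^\sigma)$. In the weighted norms, each
Picard iterate is bounded by $C\|f\|_w$ plus $C\ep$ times the previous one. Therefore
\begin{equation}\label{weighted}
\|\Phi\|_{S^\sigma_w}+\|a\|_{S^\sigma_w}\ls\|f\|_w ,
\end{equation}
where $\|f\|_w$ is the weighted norm of the data.

\subsection{Persistence of regularity and uniqueness}
For $k\ge\sigma+3$ let $\mathcal X^k=H^k\times(\dot H^\sigma\cap\dot H^k)$. By the
usual product estimates, the right side of \eqref{sys} is locally Lipschitz on
$\mathcal X^k$ and is bounded by
$C(\|\cdot\|_{\mathcal X^{\sigma+3}})\|\cdot\|_{\mathcal X^k}$. Thus \eqref{sys} has
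unique local solutions in $\mathcal X^k$, which continue as long as the
$\mathcal X^{\sigma+3}$ norm is bounded. For smooth data, \eqref{weighted} with
$w(\mu)=\max(1,\mu)^3$ bounds that norm for all time. This proves (1).

\subsection{Continuous dependence}
Let $f,g$ be small data, and let $g^n$ be $g$ truncated to frequencies $\ls n$. Let
$(\Phi,a)$ and $(\Phi',a')$ be the solutions with data $f$ and $g^n$, and write
$\delta$ for differences. For $w(\mu)=1+\mu/n$ we have $\|g^n\|_w\ls\ep$, so
$\|\Phi'\|_{S^\sigma_w}\ls\ep$. With $\cL$ the operator belonging to $f$,
\[
\cL\,\delta\Phi=\delta F+F',\qquad
F'=\sum_\lambda\iota\big(0,2i\,\delta A^\fr_{\ll\lambda}\cdot\nabla\phi'_\lambda\big).
\]

Let $I=[-T,T]$. By \eqref{n2}, and alternatively by Bernstein's inequality in
$L^1_IL^\infty$,
\[
\|1_I\,\iota(0,\delta A^\fr_\mu\cdot\nabla\phi'_\lambda)\|_N
\ls\min(1,T\mu)\|\delta a_\mu(0)\|_{\dot H^\sigma}\|\Phi'_\lambda\|_X .
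\]
Write $f-g^n=(f-g)+(g-g^n)$, and note that $g-g^n$ has only frequencies
$\mu\gtrsim n$. The sum of the coefficients over $\mu\ll\lambda$ is then
\[
\ls(T+\lambda)\|f-g\|+\tfrac\lambda n\|g-g^n\|\le w(\lambda)D_n,\qquad
D_n:=(T+n)\|f-g\|+\|g-g^n\|.
\]
Hence $\|1_IF'\|_{N^\sigma}\ls D_n$.

Let $\tilde b$ be the Duhamel integral of $1_I\delta G$, which equals $\delta b$ on
$I$. Theorem \ref{linear} and Proposition \ref{nonlin} give
\[
\|1_I\delta\Phi\|_{S^\sigma}+\|\tilde b\|_Y\ls
D_n+\ep\big(\|1_I\delta\Phi\|_{S^\sigma}+\|\tilde b\|_Y\big).
\]
So the two solutions are within $CD_n$ of each other in
$C(I;H^\sigma\times\dot H^\sigma)$. Apply this to $f$, and to $g$ in place of $f$.
The solutions with data $f$ and $g$ are then within $CD_n$ as well. Letting $f\to g$
and then $n\to\infty$ proves (2).

\subsection{Scattering}
We treat $t\to+\infty$. By \eqref{n4}, \eqref{tail} and \eqref{wave}, the function
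$e^{-it|D|}a(t)$ converges in $\dot H^\sigma$. This defines $A^{+\infty}$.

Let $\cL'\Phi=\cL_0\Phi-\iota(0,2iA^\fr\cdot\nabla\phi-|A^\fr|^2\phi)$. The equation
$\cL'\Phi=0$ says that $\pi=\partial_t\phi$ and that $\phi$ solves the linear equation
in (3). By \eqref{n1} and \eqref{n3}, $\cL'-\cL$ has norm $O(\ep)$ from $S^\sigma$ to
$N^\sigma$, and it commutes with time cutoffs. So Theorem \ref{linear} with $w=1$
holds for $\cL'$, and our solution satisfies $\cL'\Phi\in N^\sigma$.

Let $\Phi^T$ solve $\cL'\Phi^T=0$ with $\Phi^T(T)=\Phi(T)$. By \eqref{tail},
\[
\sup_{t\ge T}\|(\Phi-\Phi^T)(t)\|_{H^\sigma}\ls\|1_{[T,\infty)}\cL'\Phi\|_{N^\sigma}\to0 .
\]
For $T'>T$ we have
$\|\Phi^{T'}-\Phi^T\|_{S^\sigma}\ls\|(\Phi-\Phi^T)(T')\|_{H^\sigma}$. Hence $\Phi^T$
converges to a solution $\Phi^{+\infty}$ of the linear equation, and
$(\Phi-\Phi^{+\infty})(t)\to0$ in $H^\sigma$.

It remains to show that $\pi-\partial_t\phi=iA_0\phi$ tends to $0$ in $H^{\sigma-1}$.
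By \eqref{sys}, each $\Phi_\lambda$ is Lipschitz in $t$. Since $\Phi\in S^\sigma$, it
follows that $\Phi$ is uniformly continuous in $H^\sigma$. Thus $A_0\phi$ is uniformly
continuous in $H^{\sigma-1}$. It is integrable in time by \eqref{n3}, so it tends to
$0$. This proves (3). \qed

\section{Core bilinear forms}

Let $a$ be divergence free, with dispersion $s_0|D|$ and frequency $\mu$. Let
$u_1,u_2$ have dispersions $s_i\jb D$ and frequencies $\lambda_1\le\lambda_2$. Here
the $s_i$ are signs, and one of the three functions has compact support in time.
Consider
\[
\cT=\iint(a\cdot\nabla u_1)u_2\,dx\,dt=-\iint(a\cdot\nabla u_2)u_1\,dx\,dt .
\]
It vanishes unless the two largest frequencies are comparable. Put
$\nu=\min(\mu,\lambda_1)$ and $s=s_0s_1$.

For $\eta+\xi_1+\xi_2=0$, let $\Omega=s_0|\eta|+s_1\jb{\xi_1}+s_2\jb{\xi_2}$. The
identity
\[
\big(s_0|\eta|+s_1\jb{\xi_1}\big)^2-\jb{\xi_2}^2
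=s|\eta|\jb{\xi_1}\big(|sv(\xi_1)-\hat\eta|^2+\jb{\xi_1}^{-2}\big)
\]
gives $|\Omega|\gtrsim\mu\lambda_1\lambda_2^{-1}|sv(\xi_1)-\hat\eta|^2$. So for a
small absolute constant $c$,
\begin{equation}\label{res}
|\Omega|\ge3c\nu|sv(\xi_1)-\hat\eta|^2 .
\end{equation}
When $\lambda_1\simeq\lambda_2$ we have $\nu\simeq\mu$. In that case we take
$\nu=\mu$, decreasing $c$ accordingly.

\begin{proposition}\label{core}
We have
\begin{equation}\label{T1}
|\cT|\ls\lambda_1\lambda_2^{1/2}\nu^{\sigma-1/2}
\|a\|_{S_\mu}\|u_1\|_{S_{\lambda_1}}\|u_2\|_{S_{\lambda_2}},
\end{equation}
and any one of the three norms may be replaced by the $X$ norm. If
$\lambda_1\simeq\lambda_2$ and $s_0=+$, then also
\begin{equation}\label{T2}
|\cT|\ls\lambda_1\big(\mu^\sigma\|a\|_{S_\mu}+\|a\|_{Z_\mu}\big)\|u_1\|_X\|u_2\|_X .
\end{equation}
\end{proposition}

\begin{proof}
\step1 \emph{Angular decomposition.} For each $\theta$, take a standard partition of
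unity $\chi^\theta_\omega$ on the sphere, subordinate to finitely overlapping caps of
radius $\theta$ centered at points $\omega$. Put
$\beta^\theta_\omega(\xi_1)=\beta(|sv(\xi_1)-\omega|/\theta)$. The function
$\Sigma_\theta=\sum_\omega\chi^\theta_\omega(\hat\eta)\beta^\theta_\omega(\xi_1)$
equals $1$ for $\theta=1$, and vanishes for $\theta\ll\lambda_1^{-2}$. Moreover
\[
\Sigma_\theta-\Sigma_{\theta/2}=\sum_{\omega,\omega'}
(\chi^\theta_\omega\chi^{\theta/2}_{\omega'})(\hat\eta)\,
(\beta^\theta_\omega-\beta^{\theta/2}_{\omega'})(\xi_1),
\]
and each term is supported where $\theta\le|sv-\hat\eta|\le17\theta$. Since $a$ is
divergence free,
\[
\hat a(\eta)\cdot\xi_1=\jb{\xi_1}\,\hat a(\eta)\cdot
\big[(v-s\omega)+s(\omega-\hat\eta)\big],
\]
and both brackets are $O(\theta)$ on that support. Thus $\cT$ is a sum over $\theta$
of $O(1)$ expressions
\begin{equation}\label{pieces}
\lambda_1\theta\sum_j\iint\big(p_j(D)\cdot a\big)\big(q_j(D)u_1\big)\big(r_j(D)u_2\big)\,dx\,dt .
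\end{equation}
Here $p_j$ is a bounded multiple of a $(\mu,\theta)$-symbol with direction
$\omega_j$, and $q_j$ is supported where $|sv-\omega_j|\ls\theta$. We have inserted
$r_j=\beta(|\xi_2\wedge\omega_j|/C\theta\lambda_2)$, which does not change the
integral.

With $R=(\nu\theta)^{-1}$, all these symbols are $R$-regular. Each of the three
families has bounded overlap at the relevant frequency. (If $\lambda_2\ls1$, then
$\theta\gtrsim1$ and there are only $O(1)$ terms.) The factor of lowest frequency has
Fourier support in $\{|\xi|\ls\nu,\ |\xi\wedge\omega_j|\ls\nu\theta\}$. Apply Lemma
\ref{local} and the Cauchy-Schwarz inequality in $j$. At fixed time, the sum over $j$
is at most a constant times
\begin{equation}\label{fixed}
\nu^{d/2}\theta^{(d-1)/2}\,M_R(f_1)\|f_2\|_{L^2}\|f_3\|_{L^2},
\end{equation}
for any ordering $f_1,f_2,f_3$ of $a,u_1,u_2$.

\step2 \emph{Modulations.} Split each factor by $Q_{<\kappa}+Q_{\ge\kappa}$, with
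$\kappa=c\nu\theta^2$. By \eqref{res}, the term with three low modulations vanishes.
As $\kappa^{-1/2}\simeq R\nu^{1/2}$, \eqref{mod} shows that the first bound in
\eqref{gamma} holds for both parts of each factor.

In every other term, put a factor of high modulation in $L^2L^2$. Of the remaining
two, put one in $L^\infty L^2$, and estimate the other, say of frequency
$\lambda_*$, by \eqref{gamma}. This last factor can always be chosen different from
the one that is only in $X$. By \eqref{fixed}, the coefficient we obtain is
\[
\lambda_1\theta\cdot\nu^{d/2}\theta^{(d-1)/2}\cdot(\nu\theta^2)^{-1/2}\cdot
(\nu\theta)^{-1}\lambda_*^{1/2}=\lambda_1\lambda_*^{1/2}(\nu\theta)^{\sigma-1/2}.
\]
Summing over $\theta$ gives \eqref{T1}.

For \eqref{T2}, treat the terms containing $Q_{<\kappa}a$ in the same way, with
$\lambda_*=\mu$. The contribution of $Q_{\ge\kappa}a$ to \eqref{pieces} is at most a
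constant times
\[
\lambda_1\theta\,\big\|\sup_j\|p_j(D)\cdot Q_{\ge\kappa}a\|_{L^\infty_x}\big\|_{L^1_t}
\|u_1\|_{L^\infty L^2}\|u_2\|_{L^\infty L^2}.
\]
The sum over $\theta$ is bounded by the $Z_\mu$ term in \eqref{T2}.
\end{proof}

\section{Bilinear estimates}\label{s:bil}

\subsection{Proof of \eqref{n1}, \eqref{n2} and Lemma \ref{comm}}
The bound \eqref{n2} is \eqref{T2} and its complex conjugate. The factor $\lambda_1$
is cancelled by the $\jb D^{-1}$ in $\iota$.

In \eqref{n1}, consider inputs $A_\mu$ and $\phi_{\lambda'}$ with
$\mu\gtrsim\lambda'$, and output frequency $\lambda$. Then
$\nu\simeq\min(\lambda,\lambda')$ and $\mu\simeq\max(\lambda,\lambda')$. By \eqref{T1},
the contribution to the $N^\sigma$ norm is
\[
\ls\lambda^{\sigma-1}\nu^{\sigma+1/2}\mu^{1/2}\|a_\mu\|_{S_\mu}\|\Phi_{\lambda'}\|_{S_{\lambda'}}
\ls(\nu/\mu)^{1/2}(\mu\lambda')^\sigma\|a_\mu\|_{S_\mu}\|\Phi_{\lambda'}\|_{S_{\lambda'}},
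\]
which is summable.

For a free wave the $Z_\mu$ seminorm vanishes, so by \eqref{wave} the coefficient in
\eqref{n2} is $O(\ep)$. The difference $\cB_\lambda-\cB_{\lambda'}$ involves only
$O(1)$ values of $\mu$. For the commutator, write
\[
[A_\mu,q(D)]u(x)=\int_0^1\!\!\int K(y)\,y\cdot\nabla A_\mu(x-ry)\,u(x-y)\,dy\,dr .
\]
The derivatives of $A_\mu$ are again divergence free waves. By translation invariance,
\eqref{n2} bounds this contribution by $C\ep(\mu/\lambda)\|\Phi\|_X$. Summing over
$\mu\ll\lambda$ proves Lemma \ref{comm}.

\subsection{The cubic terms}
Let $f$ and $g$ have frequencies $\lambda_1$ and $\lambda_2$, and localize $fg$ to
frequency $\lambda_0$ by a projection $P$. We allow either none or exactly two of
these three localizations to be of the type $\bar P$. Then the two largest frequencies
are comparable. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme ones. By
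\eqref{loc2} and duality,
\[
\|P(fg)\|_{L^2}\ls\lambda_{\min}^{d/2}M_{1/\lambda_{\min}}(f)\|g\|_{L^2}.
\]
With \eqref{gamma}, this gives, for $(q,r)=(2,\infty)$ or $(1,2)$,
\begin{equation}\label{prod}
\lambda_0^{s-1/2}\|P(fg)\|_{L^qL^2}\ls
\Big(\frac{\lambda_{\min}}{\lambda_{\max}}\Big)^{\delta}
\lambda_1^\sigma\|f\|_{S_{\lambda_1}}\,\lambda_2^s\|g\|_{L^rL^2}.
\end{equation}
Here $\delta=\frac12$, $\sigma-s$ or $\sigma+s-\frac12$, according as the lowest
frequency is $\lambda_1$, $\lambda_2$ or $\lambda_0$. When $\delta>0$ in all the cases
that occur, $\ell^2$ inputs give an $\ell^1$ output.

Take $s=\sigma$, with $f$ the factor of lower frequency. This puts $|A|^2$ and
$|\phi|^2$ in $\ell^1L^2\dot H^{\sigma-1/2}$. Then take $s=\sigma-\frac12$. This puts
$|A|^2\phi$ in $\ell^1L^1H^{\sigma-1}$ and $|\phi|^2A$ in
$\ell^1L^1\dot H^{\sigma-1}$.

Next, $f=\bar\phi$, $g=\pi$ and $s=\sigma-1$ give
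$A_0\in\ell^1L^2\dot H^{\sigma+1/2}$. The interactions in $A_0\phi$ where the
frequency of $A_0$ is at least comparable to that of $\phi$ now follow from
\eqref{prod} with $g=A_0$ and $s=\sigma+\frac12$. For $A_0\pi$ we lose an extra factor
$\lambda_1/\lambda_0$. This matters only when $\lambda_0$ is the lowest frequency, and
then $\delta=2\sigma\ge2$ absorbs it.

For the remaining low-high interactions, it suffices to show that
\begin{equation}\label{A0}
\sum_\mu\|P_\mu A_0\|_{L^1L^\infty}\ls\|\Phi\|_{S^\sigma}^2 .
\end{equation}
By \eqref{loc1} with $R=1/\mu$,
\[
\|\Delta^{-1}P_\mu(\bar\phi_{\lambda_1}\pi_{\lambda_2})\|_{L^1L^\infty}
\ls\gamma_R(\phi_{\lambda_1})\gamma_R(\pi_{\lambda_2}).
\]
By \eqref{gamma}, the sum over $\mu$ is at most a constant times
\[
(\lambda_2/\lambda_1)^{1/2}(\lambda_1\lambda_2)^\sigma
\|\Phi_{\lambda_1}\|_{S_{\lambda_1}}\|\Phi_{\lambda_2}\|_{S_{\lambda_2}}.
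\]
If $\lambda_1\ll\lambda_2$, then $\mu\simeq\lambda_2$, and
$\gamma_R\ls\lambda_1R\,\gamma_{1/\lambda_1}$ gains a further factor
$\lambda_1/\lambda_2$. This proves \eqref{A0}, and with it \eqref{n3}.

\subsection{Proof of \eqref{n4}}
The cubic part of $G$ lies in $\ell^1L^1\dot H^\sigma$ by the above. The quadratic
part is a sum of terms
\[
G'_\mu=|D|^{-1}\cP P_\mu(u_2\nabla u_1),
\]
where the $u_i$ are components of $\Phi_{\lambda_i}$ or their conjugates. Since
$\cP\nabla=0$, we may assume $\lambda_1\le\lambda_2$. By \eqref{T1},
\[
\mu^\sigma\|G'_\mu\|_N\ls(\nu/\lambda_2)^{1/2}(\lambda_1\lambda_2)^\sigma
\|u_1\|_{S_{\lambda_1}}\|u_2\|_{S_{\lambda_2}},
\]
which is summable. With \eqref{wave}, only the $Z_\mu$ norms remain.

\step1 \emph{A pointwise bound.} If $(\partial_t-i|D|)b=G$, then
$Q_{\ge\kappa}b=K_\kappa G$, where
\[
K_\kappa G(t)=\int k(\kappa h)e^{ih|D|}G(t-h)\,dh
\]
and $k$ is bounded and rapidly decreasing. As a multiplier, $K_\kappa$ inverts
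$\partial_t-i|D|$ at modulations at least $\kappa$. Bernstein's inequality bounds the
$\theta$-term of the $Z_\mu$ norm by
$C\theta^{\sigma-1/2}\mu^\sigma\|G_\mu\|_{L^1L^2}$. This disposes of the cubic part.

Now let $p$ be a $(\mu,\theta)$-symbol with direction $\omega$, and let
$R=(\mu\theta)^{-1}$. The symbol $p(\eta)e^{ih(|\eta|-\omega\cdot\eta)}$ is
$R$-regular up to a factor $\jb{\mu\theta^2h}^C$. So for $\kappa\ge c\mu\theta^2$,
\eqref{loc1} gives
\begin{equation}\label{crude}
\theta\|p(D)K_\kappa(fg)(t)\|_{L^\infty}\ls
R^{-d}\int\jb{\kappa h}^{-2}(M_Rf\,M_Rg)(t-h)\,dh .
\end{equation}
The right side does not depend on $p$, and its $L^1_t$ norm is
\begin{equation}\label{crude2}
\ls\mu\,(\mu\theta^2/\kappa)\,\gamma_R(f)\gamma_R(g).
\end{equation}
The factor $\mu$ is cancelled by the $|D|^{-1}$ in $G'_\mu$.

\step2 \emph{The case $\lambda_1\ll\lambda_2$.} Here $\mu\simeq\lambda_2$, so the sum
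over $\theta$ is a sum over $R$. By \eqref{crude2} and \eqref{gamma}, the contribution
is
\[
\ls\lambda_1\sum_R\gamma_R(u_1)\gamma_R(u_2)\ls
(\lambda_1/\lambda_2)^{1/2}(\lambda_1\lambda_2)^\sigma
\|u_1\|_{S_{\lambda_1}}\|u_2\|_{S_{\lambda_2}}.
\]

\step3 \emph{The case $\lambda_1\simeq\lambda_2=\lambda$.} Now we must also sum over
$\mu\ls\lambda$, so we need to gain a power of $\theta$. Normalize
$\|u_i\|_{S_{\lambda_i}}=\lambda^{1/2-\sigma}$ and put
\[
c_R=\gamma_R(u_1)+\gamma_R(u_2)+(\lambda R)^{-1/4},\qquad\text{so that}\quad
\sum_{R\gtrsim1/\lambda}c_R^2\ls1 .
\]
Let $\kappa'=c\mu\theta$, $u^\lo=Q_{<\kappa'}u$ and $u^\hi=Q_{\ge\kappa'}u$. By
\eqref{mod}, and since $(\lambda R)^{-1}\ls\theta$,
\[
\gamma_R(u_i^\hi)\ls(\lambda R)^{-1/2}\ls\theta^{1/4}c_R,\qquad
\gamma_R(u_i^\lo)\ls c_R .
\]

Given $p$, let $q=\beta(|s_1v(\xi)-\omega|/\theta^{1/2})$ and $q'=1-q$. Both are
$R$-regular at frequency $\lambda$. By Lemma \ref{local} they can be discarded on the
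right of \eqref{crude}, uniformly in $\omega$. Split
\[
u_2\nabla u_1=u_2\nabla q(D)u_1+u_2\nabla q'(D)u_1^\hi
+u_2^\hi\nabla q'(D)u_1^\lo+u_2^\lo\nabla q'(D)u_1^\lo .
\]
We estimate the four terms by \eqref{crude} and \eqref{crude2}.
\begin{itemize}
\item In the first, write $\xi=\jb\xi(v-s_1\omega)+s_1\jb\xi\omega$. Then
$(v-s_1\omega)q$ is $\theta^{1/2}$ times an $R$-regular symbol, and $p\,\cP\omega$ is
$O(\theta)$ times a $(\mu,\theta)$-symbol. The contribution is
$O(\lambda\theta^{1/2}c_R^2)$.
\item The second and third contain a factor $u_i^\hi$, and contribute
$O(\lambda\theta^{1/4}c_R^2)$.
\item In the fourth, $|s_1v(\xi_1)-\hat\eta|\ge7\theta^{1/2}$, where
$\eta=\xi_1+\xi_2$ is the output frequency. By \eqref{res}, the output has modulation
at least $\kappa'$. So $K_{c\mu\theta^2}$ may be replaced by $K_{\kappa'}$, and the
contribution is $O(\lambda\theta c_R^2)$.
\end{itemize}
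The sum over $(\mu,\theta)$ is a sum over $(R,\theta)$. It is therefore
\[
\ls\lambda\sum_{R,\theta}\theta^{1/4}c_R^2\ls\lambda
=\lambda^{2\sigma}\|u_1\|_{S_{\lambda_1}}\|u_2\|_{S_{\lambda_2}}.
\]
This completes the proof of Proposition \ref{nonlin}. \qed

\section{The construction and properties of the phase}

Fix $\lambda$. In the rest of the paper, $A=2\re a$ denotes the free wave
$A_{\ll\lambda}$ of Proposition \ref{par}.

\subsection{An algebra of symbols}
Up to a permutation of the coordinates, the set $\jb\xi\simeq\lambda$ is covered by
$d$ regions $\{\jb{\xi_1}\simeq\lambda,\ |\xi'|\ls\lambda\}$, where
$\xi=(\xi_1,\xi')$. In such a region we use the bounded coordinates
\[
r=\xi_1/\lambda,\qquad\zeta=\xi'/\jb{\xi_1}.
\]
Then $\jb\xi=\jb{\xi_1}\jb\zeta$ and $v=(\xi_1/\jb{\xi_1},\zeta)/\jb\zeta$. In
particular $\partial_rv=O(\lambda^{-2})$. Let $\chi$ be a bump supported in the
region. Let $\tilde\chi=\tilde\chi_1(\xi_1)\tilde\chi_2(\zeta)$ be a slightly larger
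one, equal to $1$ on the support of $\chi$.

We regard symbols as functions of $(r,\zeta)$ on a large fixed torus, with characters
$e_n$, $n=(n_1,n')\in\mathbb Z^d$. Smooth functions of $\xi$ are tacitly multiplied by
$\tilde\chi$. Let
\[
\Big\|\sum b_ne_n\Big\|_\cH^2=\sum\varrho_n^2|b_n|^2,\qquad
\varrho_n=\jb{n_1}\jb{n'}^{\frac{d-1}2+\frac14},\qquad
\tn b=\sup_x\|b(x,\cdot)\|_\cH .
\]
Then $\sum\jb n^{1/4}\varrho_n^{-2}<\infty$. Also
$\varrho^{-2}*\varrho^{-2}\ls\varrho^{-2}$, so $\cH$ is a Banach algebra. For
$b=\sum b_n(x)e_n$ and any functions $f_n$,
\begin{equation}\label{CS}
\Big|\sum b_n(x)f_n(x)\Big|^2\le\tn b^2\sum\varrho_n^{-2}|f_n(x)|^2 .
\end{equation}
Write $\Op(b)=b(x,D)$ for the left quantization. Since
$\Op(bb')=\sum b_n\Op(b')e_n(D)$, we obtain
\begin{equation}\label{mult}
\|\Op(bb')\|\ls\tn b\,\|\Op(b')\| .
\end{equation}

\begin{lemma}\label{symbol}
Let $q(\eta,\xi)$ be supported where $|\eta|\simeq\mu$, $|v(\xi)-\hat\eta|\ls\theta$
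and $\xi\in\operatorname{supp}\tilde\chi$. Suppose that
$\partial_r^j(\theta\partial_\zeta)^\alpha(\mu\theta\partial_\eta)^{\alpha'}q=O(1)$
for $j\le1$ and all $\alpha,\alpha'$. Then $b(x,\xi)=q(D,\xi)f(x)$ satisfies
\[
\tn b\ls\mu^{d/2}\theta^{\frac{d-1}2-\frac14}M_Rf,\qquad R=(\mu\theta)^{-1}.
\]
\end{lemma}

\begin{proof}
By translation, take $x=0$. Put $g=\jb{y/R}^{-2d}f$, so that $\|g\|_{L^2}\ls M_Rf$.
Then $b(0,\xi)=\int q'(\eta,\xi)\hat g(\eta)\,d\eta$, where
$q'=(1-R^{-2}\Delta_\eta)^dq$ has the same properties as $q$. By Cauchy-Schwarz,
\[
|b(0,\xi)|^2\ls\mu^d\theta^{d-1}\int_{|v-\hat\eta|\ls\theta}|\hat g|^2\,d\eta .
\]
For fixed $\eta$ and $r$, the set of $\zeta$ that occur has measure
$O(\theta^{d-1})$. Thus
$\|b(0,\cdot)\|_{L^2(dr\,d\zeta)}\ls\mu^{d/2}\theta^{d-1}M_Rf$. The same bound holds
for $\partial_r^j(\theta\partial_\zeta)^\alpha b$. Interpolating, the $\cH$ norm costs
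an extra factor $\theta^{-\frac{d-1}2-\frac14}$.
\end{proof}

\subsection{The phase}
Let $\cD=\partial_t-v\cdot\nabla$ and $z=(v-\hat\eta,\jb\xi^{-1})\in\R^{d+1}$. Then
$|z|^2=2(1-v\cdot\hat\eta)$, so $\cD$ acts on $a$ as the multiplier
$\frac i2|\eta||z|^2$. Define
\[
\psi_{\mu\theta}(t,x,\xi)=2\re\big(q_\theta(D,\xi)\cdot a_\mu(t)\big)(x),\quad
q_\theta=\tilde\chi(\xi)\Big[\beta\Big(\frac{|z|}\theta\Big)-\beta\Big(\frac{2|z|}\theta\Big)\Big]
\frac{2(v-\hat\eta)}{i|\eta||z|^2},
\]
and
\[
\psi(t,x,\xi)=\sum_{\mu\ll\lambda}\sum_\theta
\big(\psi_{\mu\theta}(t,x,\xi)-\psi_{\mu\theta}(0,0,\xi)\big).
\]
The phase $\psi$ is real. Since $\hat\eta\cdot\hat a=0$, on the support of $\chi$ we
have
\begin{equation}\label{transport}
\Box\psi=0,\qquad\cD\psi=v\cdot A .
\end{equation}

For a vector $y$, put $\Gamma y=(\jb\xi^{-1}y,\ v\wedge y)$. Then
$|\Gamma y|^2=|y|^2-(v\cdot y)^2$.

Only $\theta\gtrsim\lambda^{-1}$ occur in $\psi$. So on the support of $q_\theta$,
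the vector $z/\theta$ obeys the derivative bounds of Lemma \ref{symbol}. Hence so do
$\mu\theta q_\theta$ and $\Gamma\eta/(\mu\theta)$, because
$v\wedge\eta=(v-\hat\eta)\wedge\eta$. The lemma gives, at each time,
\begin{equation}\label{ph}
\mu\theta\tn{\psi_{\mu\theta}}+\theta\tn{\nabla_{t,x}\psi_{\mu\theta}}
+\tn{\Gamma\nabla\psi_{\mu\theta}}+\theta^{-1}\tn{\cD\psi_{\mu\theta}}
\ls\fa_{\mu\theta}(t),
\end{equation}
where
$\fa_{\mu\theta}=\mu^{d/2}\theta^{\frac{d-1}2-\frac14}M_{1/(\mu\theta)}a_\mu$. By
\eqref{wave}, \eqref{gamma} and $d\ge4$,
\begin{equation}\label{fa}
\|\fa_{\mu\theta}\|_{L^\infty_t}\ls\ep\mu\theta^{5/4},\qquad
\|\fa_{\mu\theta}\|_{L^2_t}\ls\ep\mu^{1/2}\theta^{1/4}.
\end{equation}

In particular $\sum_\theta\tn{\psi_{\mu\theta}}\ls\ep$ and
$\sum_\theta\tn{\nabla_{t,x}\psi_{\mu\theta}}\ls\ep\mu$. So the series for $\psi$
converges, and $\tn{\nabla_{t,x}\psi}\ls\ep\lambda$. Splitting the sum at
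$\mu^{-1}=|t-s|+|x-y|$ gives
\begin{equation}\label{adm}
\|\psi(t,x,\cdot)-\psi(s,y,\cdot)\|_\cH\ls\ep\log\big(2+\lambda|t-s|+\lambda|x-y|\big).
\end{equation}
We call a real phase \emph{admissible} if it satisfies \eqref{adm}. The phase $\psi$
remains admissible if its terms are multiplied by numbers in $[0,1]$.

\subsection{The error}
Let $\varphi=t\jb\xi+x\cdot\xi+\psi$. For any $\psi$ with $\Box\psi=0$,
\begin{equation}\label{flat}
(\Box+1)e^{i\varphi}=\big(-2\jb\xi\cD\psi-(\partial_t\psi)^2+|\nabla\psi|^2\big)e^{i\varphi}.
\end{equation}
For our phase, \eqref{transport} says that $\partial_t\psi=v\cdot(A+\nabla\psi)$.
Adding $-2iA\cdot\nabla e^{i\varphi}=2A\cdot(\xi+\nabla\psi)e^{i\varphi}$ to
\eqref{flat}, we obtain the exact formula
\begin{equation}\label{exact}
(\Box+1-2iA\cdot\nabla)e^{i\varphi}=\big(|\Gamma(A+\nabla\psi)|^2-|A|^2\big)e^{i\varphi}.
\end{equation}
Derivatives of $\psi$ enter only through $\Gamma\nabla\psi$, which carries no negative
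power of $\theta$ in \eqref{ph}. Also $\|A\|_{L^\infty_x}\ls\sum_\mu\fa_{\mu1}$ by
\eqref{bern}. Hence
\begin{equation}\label{err}
\int\tn{\,|\Gamma(A+\nabla\psi)|^2-|A|^2}\,dt
\ls\Big(\sum_{\mu,\theta}\|\fa_{\mu\theta}\|_{L^2_t}\Big)^2\ls\ep^2\lambda .
\end{equation}

\section{Oscillatory integral estimates}

\begin{proposition}\label{osc}
Let $\psi$ be admissible, with $\ep$ small. Put $T(t)=\Op(e^{i\psi(t)}\chi)$ and
$W(t,s)=T(t)e^{i(t-s)\jb D}T(s)^*$. Then:
\begin{enumerate}
\item[(a)] $\|T(t)T(t)^*-\chi(D)^2\|\ls\ep$. In particular $\|T(t)\|\ls1$.
\item[(b)] For balls $B,B'$ of radii $R,R'\ge1/\lambda$,
\[
\|1_BW(t,s)1_{B'}\|\ls\Big(1+\frac{|t-s|}{\lambda RR'}\Big)^{-5/4}.
\]
\item[(c)] $\sum_{R\ge1/\lambda}R^{-2}\|M_R(T(t)e^{it\jb D}f)\|_{L^2_t}^2
\ls\lambda\|f\|_{L^2}^2$.
\end{enumerate}
With $\psi=0$, the same holds for $e^{it|D|}$ at any frequency $\mu>0$.
\end{proposition}

\begin{proof}
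For the last statement, replace $\jb\xi$ and $\jb{\xi_1}$ by $|\xi|$ and $|\xi_1|$
throughout. Write $\tau=t-s$, and assume $\tau\ge0$.

\step1 \emph{Expansion.} Let $L\ge2$ and $\tau\ls L/\lambda$, and let $B,B'$ be sets
within distance $O(L/\lambda)$ of a point $x_0$. Replacing $\psi$ by
$\Psi=\psi-\psi(t,x_0,\xi)$ does not change $W$. By \eqref{adm} and the algebra
property, on $\{t\}\times B$ and on $\{s\}\times B'$ we have
\[
\|e^{i\Psi}-1\|_\cH\ls\ep L^{C\ep}\log L,\qquad\|e^{i\Psi}\|_\cH\ls L^{C\ep}.
\]
Expand $e^{i\Psi}$ on these two sets as $\sum b_ne_n$ and $\sum b'_ne_n$. Then
\begin{equation}\label{expand}
1_BW1_{B'}=\sum_{n,n'}b_n\,1_BW_{n-n'}1_{B'}\,\overline{b'_{n'}},\qquad
W_n=\big(e_n\chi^2e^{i\tau\jb\xi}\big)(D).
\end{equation}
Apply \eqref{CS} on each side. It shows that a sum of this form has norm at most a
constant times
\begin{equation}\label{two}
\tn b\,\tn{b'}\,\sup_n\jb n^{-1/8}\|1_BW_n1_{B'}\| .
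\end{equation}

Call $B,B'$ \emph{separated} if their distance is at least $2\tau$ and comparable to
$L/\lambda$. In that case, for $|n|\le L^{1/2}$, integration by parts in $\xi$ shows
that the kernel of $W_n$ is $O(\lambda^dL^{-N})$ on $B\times B'$, for every $N$. For
the other $n$ we use $\|W_n\|\ls1$. Thus
\begin{equation}\label{sep}
\|1_BW_n1_{B'}\|\ls\jb n^{1/8}L^{-1/16}\qquad\text{if $B,B'$ are separated.}
\end{equation}

\step2 \emph{Proof of} (a). Here $\tau=0$. Take the Whitney decomposition of
$\R^d\times\R^d$ into products $B\times B'$ of cubes of side $L/\lambda$, where
$L=2,4,\dots$. The two cubes are at distance $O(L/\lambda)$, they are separated when
$L>2$, and each cube occurs $O(1)$ times. Write $e^{i\Psi}=1+(e^{i\Psi}-1)$ on both
sides. By \eqref{two} and \eqref{sep},
\[
\|1_B(W-\chi(D)^2)1_{B'}\|\ls\ep L^{-1/20}.
\]
For fixed $L$, the sum of these blocks obeys the same bound, by orthogonality. Now sum
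over $L$. Note that this argument also works in one space dimension, with $\zeta$
absent.

\step3 \emph{Proof of} (b). By (a), we may assume that
$\varkappa:=\tau/(\lambda RR')\ge1$. Then $R,R'\le\tau$. For fixed $x'$ and $y'$, the
operator $W_n$ acts in the first variable as a Fourier multiplier. Up to a constant,
its symbol is
\[
k_n(\xi_1)=\jb{\xi_1}^{d-1}\int
e^{i\jb{\xi_1}((x'-y')\cdot\zeta+\tau\jb\zeta)}\,e_n\chi^2\,d\zeta .
\]
The Hessian of $\jb\zeta$ is nondegenerate, and $e_n$ only adds a linear term to the
phase. So stationary phase gives $|k_n|\ls(\lambda/\tau)^{(d-1)/2}$, uniformly in $n$.
By Schur's test in $(x',y')$, any operator whose slices obey this bound has norm
\begin{equation}\label{slice}
\ls(RR')^{(d-1)/2}(\lambda/\tau)^{(d-1)/2}\le\varkappa^{-3/2}
\end{equation}
from $L^2(B')$ to $L^2(B)$.

Suppose first that $\operatorname{dist}(B,B')\ge2\tau$. Take
$L\simeq\lambda\operatorname{dist}(B,B')$. By \eqref{two}, \eqref{sep} and
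\eqref{slice},
\[
\|1_BW1_{B'}\|\ls L^{C\ep}\min(\varkappa^{-3/2},L^{-1/16})\ls\varkappa^{-5/4}.
\]

Otherwise take $L\simeq\lambda\tau$, and fix $x',y'$. Let $\zeta_0$ be the critical
point of $(x'-y')\cdot\zeta+\tau\jb\zeta$ if it has one in a fixed neighborhood of the
support of $\tilde\chi_2$, and let $\zeta_0=0$ if not. Note that $\zeta_0$ does not
depend on $\xi_1$. The amplitude of $k_n-e_n(r,\zeta_0)k_0$ vanishes at $\zeta_0$. So
by stationary or non-stationary phase \cite[Theorems 7.7.1 and 7.7.5]{H},
\[
|k_n-e_n(r,\zeta_0)k_0|\ls\Big(\frac\lambda\tau\Big)^{\frac{d-1}2}\min(1,\jb n^CL^{-1})
\ls\Big(\frac\lambda\tau\Big)^{\frac{d-1}2}\jb n^{1/8}L^{-\delta}
\]
for an absolute $\delta>0$. By \eqref{two} in the variable $x_1$, this difference
contributes $O(L^{C\ep-\delta}(\lambda/\tau)^{(d-1)/2})$ to the slice of
\eqref{expand}.

What remains of the slice is a restriction of $T_0\,k_0(D_1)\,T_1^*$. Here $T_0$ and
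$T_1$ act in one variable, and have the symbols
\[
e^{i\Psi(t,x_1,x',r,\zeta_0)}\tilde\chi_1(\xi_1),\qquad
e^{i\Psi(s,y_1,y',r,\zeta_0)}\tilde\chi_1(\xi_1).
\]
Restriction to $\zeta=\zeta_0$ maps $\cH$ boundedly to $H^1_r$, so these phases are
admissible in one dimension. By Step 2, $T_0$ and $T_1$ are bounded. Hence every slice
of $1_BW1_{B'}$ has norm $O((\lambda/\tau)^{(d-1)/2})$, and \eqref{slice} applies.

\step4 \emph{Proof of} (c). Choose measurable centers $y_R(t)$, and define operators
from $L^2_x$ to $L^2_{t,x}$ by
\[
\mathcal U_Rf=R^{-1}1_{B(y_R(t),R)}T(t)e^{it\jb D}f .
\]
We must show that $\sum_R\|\mathcal U_Rf\|^2\ls\lambda\|f\|^2$, uniformly in the
centers. By $TT^*$ and Schur's test in $R$, it suffices to prove that
\begin{equation}\label{off}
\|\mathcal U_R\mathcal U_{R'}^*\|\ls\lambda(R/R')^{1/8},\qquad R\le R'.
\end{equation}
For $R=R'$ this follows from (b) and Young's inequality in time. Hence
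$\|\mathcal U_R\|\ls\lambda^{1/2}$.

In general, divide time into intervals of length $\ell=\lambda R^{1/2}R'^{3/2}$. On
such an interval $I$, part (a) gives $\|1_I\mathcal U_{R'}\|\ls\ell^{1/2}/R'$. So the
pairs of equal or adjacent intervals contribute
\[
\ls\lambda^{1/2}\ell^{1/2}/R'=\lambda(R/R')^{1/4}.
\]
For all other pairs we have $|t-s|\ge\ell$. By (b), they contribute
\[
\ls\frac1{RR'}\int_\ell^\infty\Big(\frac{\lambda RR'}\tau\Big)^{5/4}d\tau
\simeq\lambda(R/R')^{1/8}.
\]
This proves \eqref{off}.
\end{proof}

\section{Proof of Proposition \ref{par}}\label{s:par}

Choose bumps $\chi_1,\dots,\chi_d$, one in each coordinate region, with
$\sum\chi_j^2=1$ on the support of $p$. For each of them and for $f\in L^2$, put
\[
u=T(t)e^{it\jb D}f,\qquad\tilde E(t)f=\iota(u,\partial_tu),\qquad E(t)=p(D)\tilde E(t).
\]
Applying the same construction to $A(-t)$ and reversing time in $u$ gives $d$ further
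operators, associated with $e^{-it\jb D}$. The family in Proposition \ref{par} is the
row formed by these $2d$ operators. Except in \eqref{E1}, it suffices to consider one
of the first $d$.

\subsection{The fixed time bounds and the local mass}
We have
\[
\partial_tu=\big(iT\jb D+\Op(i\partial_t\psi\,e^{i\psi}\chi)\big)e^{it\jb D}f,\qquad
[\nabla,T]=\Op(i\nabla\psi\,e^{i\psi}\chi).
\]
By \eqref{mult} and Proposition \ref{osc}(a), the two operators containing
derivatives of $\psi$ have norm $O(\ep\lambda)$. Hence $\|E(t)\|\ls1$. The local mass
bound for $E(t)f$ follows from Proposition \ref{osc}(c), \eqref{CS} and Lemma
\ref{local}.

Also $\|[q(D),T]\|\ls\ep$ for every bump $q$ at frequency $\lambda$, since the kernel
of $q(D)$ has first moment $O(\lambda^{-1})$. Therefore
\[
E(t)=\big(p(D)T(t)e^{it\jb D},\,0\big)+O(\ep).
\]
The time-reversed operators occupy the second component in the same way. Summing
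Proposition \ref{osc}(a) over $j$ gives \eqref{E1}.

\subsection{Proof of \eqref{E2}}
Let $\kappa=1/h$. Let $\psi^\hi$ be the sum of the $\psi_{\mu\theta}$ with
$\mu\theta^2>\kappa$, and put $\psi^\lo=\psi-\psi^\hi$. Let $E^\lo$ be defined like
$E$, with the phase $\psi^\lo$. We have
\[
e^{i\psi}-e^{i\psi^\lo}=\int_0^1i\psi^\hi e^{i(\psi^\lo+r\psi^\hi)}\,dr,
\]
and all the phases here are admissible. By \eqref{mult}, \eqref{ph} and \eqref{fa},
\begin{align*}
\big\|\,\|E-E^\lo\|\,\big\|_{L^2_t}
&\ls\big\|\,\tn{\psi^\hi}+\lambda^{-1}\tn{\partial_t\psi^\hi}\,\big\|_{L^2_t}\\
&\ls\ep\sum_{\mu\theta^2>\kappa}(\mu\theta^2)^{-1/2}\theta^{1/4}\ls\ep\kappa^{-1/2}.
\end{align*}

For $\psi^\lo$, rewrite the bracket in \eqref{flat} as
\[
-\big(2\jb\xi+\partial_t\psi^\lo+v\cdot\nabla\psi^\lo\big)\cD\psi^\lo
+|\Gamma\nabla\psi^\lo|^2 .
\]
By \eqref{ph} and \eqref{fa}, its norm $\tn\cdot$ is bounded in $L^2_t$ by a constant
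times
\[
\lambda\sum_{\mu\theta^2\le\kappa}\theta\|\fa_{\mu\theta}\|_{L^2_t}
+\ep\lambda^{1/2}\sum_{\mu\theta^2\le\kappa}\|\fa_{\mu\theta}\|_{L^\infty_t}
\ls\ep\lambda\sum_{\mu\theta^2\le\kappa}(\mu\theta^2)^{1/2}\theta^{1/4}
\ls\ep\lambda\kappa^{1/2}.
\]
Since $\cL_0\iota(u,\partial_tu)=\iota(0,(\Box+1)u)$, the operator $\cL_0E^\lo$ has
norm $O(\ep\kappa^{1/2})$ in $L^2_t$. By Duhamel's formula,
\[
\big\|\,\|E^\lo(t+h)-e^{ih\Lambda}E^\lo(t)\|\,\big\|_{L^2_t}\ls h\,\ep\kappa^{1/2}
=\ep h^{1/2}.
\]
Together with the bound for $E-E^\lo$, this proves \eqref{E2}. We have now also
verified all of \eqref{Ehyp}.

\subsection{Proof of \eqref{E3}}
We have
\[
(\cL_0-\cB_\lambda)(Eg)-E\partial_tg
=p(D)\big[(\cL_0-\cB_\lambda)\tilde E\big]g+[p(D),\cB_\lambda]\tilde Eg .
\]
Since $(\cL_0-\cB_\lambda)\iota(u,\partial_tu)=\iota(0,(\Box+1-2iA\cdot\nabla)u)$, the
first term is $O(\ep^2\|g\|_{L^\infty_t})$ in $L^1L^2$, by \eqref{exact}, \eqref{err}
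and \eqref{mult}.

In the second term, $\tilde E$ may be replaced by $\tilde p(D)\tilde E$, where
$\tilde p$ is a larger bump at frequency $\lambda$. The proofs above show that this
family also satisfies \eqref{Ehyp}. So Lemmas \ref{comm} and \ref{transfer} bound the
second term by $C\ep\|g\|_{V^2}$ in $N$. This completes the proof of Proposition
\ref{par}, and hence of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BS} J.~L. Bona and R. Smith, \emph{The initial-value problem for the
Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975),
555--601.

\bibitem{CH} T. Candy and S. Herr, \emph{On the division problem for the wave maps
equation}, Ann. PDE 4 (2018); arXiv:1807.02066.

\bibitem{G} C. Gavrus, \emph{Global well-posedness for the massive
Maxwell-Klein-Gordon equation with small critical Sobolev data}, Ann. PDE 5 (2019);
arXiv:1610.03581.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for
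the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
26 (2009), 917--941; arXiv:0708.2011.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential
operators I}, Springer.

\bibitem{KeT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math.
120 (1998), 955--980.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{On the Maxwell-Klein-Gordon equation
with finite energy}, Duke Math. J. 74 (1994), 19--44.

\bibitem{KRT} S. Klainerman, I. Rodnianski and T. Tao, \emph{A physical space approach
to wave equation bilinear estimates}, J. Anal. Math. 87 (2002), 299--336.

\bibitem{KlT} S. Klainerman and D. Tataru, \emph{On the optimal local regularity for
Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. 12 (1999), 93--116.

\bibitem{KL} J. Krieger and J. L\"uhrmann, \emph{Concentration compactness for the
critical Maxwell-Klein-Gordon equation}, Ann. PDE 1 (2015).

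\bibitem{KST} J. Krieger, J. Sterbenz and D. Tataru, \emph{Global well-posedness for
the Maxwell-Klein-Gordon equation in $4+1$ dimensions: small energy}, Duke Math. J.
164 (2015), 973--1040.

\bibitem{MS} M. Machedon and J. Sterbenz, \emph{Almost optimal local well-posedness
for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations}, J. Amer. Math. Soc. 17
(2004), 297--359.

\bibitem{OT} S.-J. Oh and D. Tataru, \emph{Global well-posedness and scattering of the
$(4+1)$-dimensional Maxwell-Klein-Gordon equation}, Invent. Math. 205 (2016),
781--877.

\bibitem{RT} I. Rodnianski and T. Tao, \emph{Global regularity for the
Maxwell-Klein-Gordon equation with small critical Sobolev norm in high dimensions},
Comm. Math. Phys. 251 (2004), 377--426.

\bibitem{Se} S. Selberg, \emph{Almost optimal local well-posedness of the
Maxwell-Klein-Gordon equations in $1+4$ dimensions}, Comm. Partial Differential
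Equations 27 (2002), 1183--1227.

\bibitem{St} J. Sterbenz, \emph{Global regularity and scattering for general
non-linear wave equations II. $(4+1)$ dimensional Yang-Mills equations in the Lorentz
gauge}, Amer. J. Math. 129 (2007), 611--664.

\bibitem{T} T. Tao, \emph{Low regularity semi-linear wave equations}, Comm. Partial
Differential Equations 24 (1999), 599--629.

\end{thebibliography}

\end{document}
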